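\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Meromorphic solutions of first order equations]{The number of
meromorphic solutions\\ of first order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f'=P(z,f)/Q(z,f)$ be a differential equation in which $P$ and $Q$ are
coprime polynomials in $f$ whose coefficients are arbitrary meromorphic
functions in the plane, and set $k=\max\{\deg Q,\deg P-2\}$. We show that if
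it is not a Riccati or linear equation, that is, if $k\ge1$, then it has at
most $16k+17$ meromorphic solutions. The linear order in $k$ is optimal. This
answers in the negative a question of Gundersen, who asked whether such an
equation can have infinitely many meromorphic solutions.

For irreducible algebraic equations $F(z,f,f')=0$ with meromorphic
coefficients we obtain an analogous result. Unless the equation satisfies the
Fuchs conditions, its number of meromorphic solutions is bounded in terms of
the degree of $F$ alone.

The starting point is an extension of the constancy of the cross ratio for
Riccati equations: the logarithmic derivatives of the cross ratios of the
solutions form a matrix of rank $k$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Denote by $\M$ the field of meromorphic functions in $\C$. We study the
differential equations
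\begin{equation}\label{e1}
Q(z,f)\,f'=P(z,f),
\end{equation}
where $P,Q\in\M[y]$ are coprime and $Q\neq0$. The integer
\[
k=\max\{\deg Q,\ \deg P-2\}
\]
is the number of poles of the vector field $(P/Q)\,\partial_y$ on the Riemann
sphere. The case $k=0$ is that of Riccati equations, linear ones included. For
them the cross ratio of any four solutions is constant, and all the solutions
can be meromorphic in $\C$, as happens for $f'=1+f^2$. When $k\ge1$ the
solutions have movable branch points, and one expects very few of them to
belong to $\M$.

This is known to be so when the coefficients are rational. Then every
meromorphic solution is rational by Malmquist's theorem \cite{Ma}, and
Eremenko \cite{Er98} proved that there are finitely many rational solutions.
Gundersen and Laine \cite{GL} studied the number of meromorphic solutions when
$Q=1$. For $Q=1$ and polynomial coefficients, Gundersen \cite{Gu08} obtained
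the bound $1+(k+1)(\ell^2-\ell+1)$, where $\ell$ is the number of distinct
zeros of the leading coefficient of $P$. Gasull, Torregrosa and Zhang
\cite{GTZ} found the maximum number of polynomial solutions of a polynomial
Riccati equation, and Cima, Gasull and Ma\~nosas \cite{CGM} did the same for
Bernoulli equations and some Abel equations. Recently Calder\'on and Ojeda
\cite{CO} bounded the number of rational solutions of generalized Abel
equations with polynomial coefficients, under simplicity and nonresonance
hypotheses.

For arbitrary meromorphic coefficients the problem is of a different nature.
The equation can have infinitely many singular points, and Malmquist-type
theorems only say that the solutions do not grow much faster than the
coefficients. Gundersen \cite[Question 6.1]{Gu17} asked whether an equation
\eqref{e1} with $k\ge1$ can have infinitely many meromorphic solutions. The
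question is recalled in the survey \cite{HITW}, and we know of no previous
answer. Our first result settles it, with a bound that does not depend on the
coefficients.

\begin{theorem}\label{t1}
An equation \eqref{e1} with $k\ge1$ has at most $16k+17$ solutions
meromorphic in $\C$. For every $k\ge1$ there are equations of this type with
at least $2k+3$ meromorphic solutions.
\end{theorem}

So the maximum number of solutions grows linearly with $k$. We do not claim
that the constants are optimal. For instance, let $\wp$ be a Weierstrass
function whose finite critical values $e_1,e_2,e_3$ are not zero. Each
$\wp-e_j$ is a square in $\M$, and the Abel equation $2\wp f'=\wp'(f^3-f)$,
which has $k=1$, has the nine meromorphic solutions
\[
0,\qquad \pm1,\qquad \pm(1-\wp/e_j)^{-1/2},\quad j=1,2,3.
\]

\medskip

More generally, consider
\begin{equation}\label{e2}
F(z,f,f')=0,
\end{equation}
where $F\in\M[y,p]$ has total degree $d$, is irreducible over the algebraic
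closure of $\M$, and satisfies $F_p\ne0$. Let $X$ be the smooth projective
model over $\M$ of the curve $F=0$. It gives a holomorphic family of compact
Riemann surfaces $X_z$, for $z$ outside a discrete set. On the total space of
this family, the conditions $Vz=1$ and $Vy=p$ define a meromorphic vector
field $V$. In local coordinates $V=\partial_z+R(z,t)\partial_t$, and the poles
of $R$ form an effective divisor $\Gamma$ on $X$. We put $k=\deg\Gamma$, which
agrees with the previous definition for \eqref{e1}.

The equation satisfies the \emph{Fuchs conditions} when $k=0$, see
\cite[\S1]{Er82}. In that case it has no movable branch points: its solutions
continue meromorphically along every path that avoids a fixed discrete set.
Our second result says that only these equations can have many meromorphic
solutions.

\begin{theorem}\label{t2}
For every $d$ there is a constant $C(d)$ such that every equation \eqref{e2}
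of degree $d$ that does not satisfy the Fuchs conditions has at most $C(d)$
solutions meromorphic in $\C$.
\end{theorem}

Our proof gives no explicit value for $C(d)$. Applied to the translates of one
solution, the two theorems have the following consequence.

\begin{corollary}\label{c1}
Suppose that $k\ge1$ and that the coefficients of \eqref{e1} $($resp.\
\eqref{e2}$)$ have a period $\omega$. Then every meromorphic solution has the
period $q\omega$ for some positive integer $q\le16k+17$ $($resp.\ $q\le
C(d))$. In particular, if the coefficients are elliptic functions with a
common lattice, every meromorphic solution is elliptic.
\end{corollary}

The case of \eqref{e1} with coefficients rational in $e^z$ is the subject of
\cite[Question 6.2]{Gu17} and of the recent preprint of Zhong, Meng and Yuan
\cite{ZMY}, and we claim no novelty for it.

\medskip

The approach comes from \cite{GTZ}. There the constancy of the cross ratio
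expresses all the solutions of a Riccati equation through three of them, and a
divisibility argument shows that the further polynomial solutions use up the
zeros of one fixed polynomial. For $k\ge1$ the cross ratios are not constant,
but their logarithmic derivatives form a matrix of rank $k$. A divisibility
argument then shows that coincidences among the further solutions force zeros
of a determinant built from $2k+2$ fixed ones. Hence, when many solutions
exist, they must typically meet in large groups. A second inequality, obtained
from the hyperelliptic curve branched at the solutions, shows that they must
typically meet in small groups.

Several other ingredients have known origins. The rank computation is the
classical one for matrices of divided differences, which go back to L\"owner
\cite{Lo}. The second inequality is of Arakelov type and rests on Griffiths'
curvature computation \cite{Gr}. Peters \cite{Pe} proved Arakelov inequalities
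that involve the rank of the Higgs field, and Brotbek and Brunebarbe \cite{BB}
proved Arakelov inequalities in Nevanlinna theory. The weights in our
inequality are those of the Cornalba--Harris formula for hyperelliptic curves
\cite{CH}. We prove directly the version that we need.

Section~\ref{s2} contains the proof of Theorem~\ref{t1}, which uses only
classical function theory. Section~\ref{s3} contains the proofs of
Theorem~\ref{t2} and Corollary~\ref{c1}. There the cross ratios are replaced
by the moduli of the pointed curves $X_z$. For Nevanlinna theory we refer to
\cite{La,NW}.

\section{Equations solved for the derivative}\label{s2}

We first normalize the equation and introduce the matrix of cross ratios. Then
we prove the two opposite inequalities described above
(Propositions~\ref{pB} and~\ref{pA}) and deduce Theorem~\ref{t1} by comparing
them.

\begin{lemma}\label{lnorm}
If an equation \eqref{e1} with $k\ge1$ has $N$ meromorphic solutions, then
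there is another one, with $Q$ monic of degree $k$ and $\deg P\le k+2$, that
has $N$ meromorphic solutions of period $2\pi i$.
\end{lemma}

\begin{proof}
Choose $c\in\C$ with $P(z,c)Q(z,c)\not\equiv0$. Then $c$ is not a solution.
The change $f=c+1/y$ replaces $P$ and $Q$ by the polynomials
$-y^{k+2}P(z,c+1/y)$ and $y^kQ(z,c+1/y)$, of degrees $k+2$ and $k$. They are
coprime because, by the definition of $k$, they do not both vanish at $y=0$.
Divide both by the leading coefficient of the second one. Finally, replace the
independent variable $z$ by $e^z$.
\end{proof}

In the rest of the section the equation has this form and $y_1,\dots,y_N$ are
distinct periodic solutions, where $N=2g+2$ and $g>k$. Since $P$ and $Q$ are
coprime, $Q(z,y_i)\not\equiv0$. The letter $\chi$ runs over all the cross
ratios of four of the $y_i$. We put $T(r)=1+\sum_\chi T(r,\chi)$ and write
$S(r)$ for any quantity that is $O(\log T(r)+\log r)$ as $r\to\infty$ outside
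a set of finite measure. By the lemma on the logarithmic derivative,
\begin{equation}\label{eld}
m(r,\chi'/\chi)=S(r).
\end{equation}

For disjoint sets $I,J\subset\{1,\dots,N\}$ consider the bilinear form
\[
L_{IJ}(a,b)=\sum_{i\in I,\ j\in J}a_ib_j\,\frac{y_i'-y_j'}{y_i-y_j},
\qquad\text{where}\quad \sum_{i\in I}a_i=\sum_{j\in J}b_j=0 .
\]
Fix $i_0\in I$ and $j_0\in J$, and use $(a_i)_{i\ne i_0}$ and
$(b_j)_{j\neq j_0}$ as coordinates. Then $L_{IJ}$ becomes a matrix whose
$(i,j)$ entry is $\chi_{ij}'/\chi_{ij}$, where
\[
\chi_{ij}=\frac{(y_i-y_j)(y_{i_0}-y_{j_0})}{(y_i-y_{j_0})(y_{i_0}-y_j)} .
\]
For a Riccati equation this matrix would be zero. The next lemma is the
substitute for this fact. Set $\Pi_I(y)=\prod_{i\in I}(y-y_i)$.

\begin{lemma}\label{lrank}
Write $\sum_{I}a_i/(y-y_i)=p/\Pi_I$ and $\sum_Jb_j/(y-y_j)=q/\Pi_J$. Then
\begin{equation}\label{eres}
L_{IJ}(a,b)=-\sum_{Q=0}\res\frac{P\,p\,q}{Q\,\Pi_I\Pi_J}\,dy .
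\end{equation}
If $|I|,|J|\ge k+1$, the rank of $L_{IJ}$ over $\M$ is exactly $k$.
\end{lemma}

\begin{proof}
The map $a\mapsto p$ is an isomorphism onto the polynomials of degree at most
$|I|-2$, and similarly for $b\mapsto q$. So the differential in \eqref{eres}
is regular at infinity. Since $P/Q$ takes the value $y_l'$ at $y=y_l$, its
residues at $y_i$, $i\in I$, and at $y_j$, $j\in J$, are
\[
y_i'a_i\sum_{j\in J}\frac{b_j}{y_i-y_j}\qquad\text{and}\qquad
y_j'b_j\sum_{i\in I}\frac{a_i}{y_j-y_i}.
\]
These add up to $L_{IJ}(a,b)$, and the residue theorem gives \eqref{eres}.

The pairing $(u,v)\mapsto\sum_{Q=0}\res(uv\,dy/Q)$ is nondegenerate on the
$k$-dimensional algebra $\M[y]/(Q)$, and $P$, $\Pi_I$, $\Pi_J$ are units of
this algebra. When $|I|,|J|\ge k+1$, both $p$ and $q$ represent all of its
elements. Hence the rank is $k$.
\end{proof}

Now we describe how the solutions meet at a point $s\in\C$. Let
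$v_{ij}=\ord_s(y_i-y_j)$ and $v=\min_{i\ne j}v_{ij}$. For each integer $t>v$
the condition $v_{ij}\ge t$ is an equivalence relation. We call its classes
with at least two elements \emph{clusters} at $s$, and we count a cluster once
for each value of $t$ at which it occurs. Two clusters are nested or disjoint,
no cluster has $N$ elements, and
\begin{equation}\label{ev}
v_{ij}=v+\#\{\text{clusters that contain $i$ and $j$}\}.
\end{equation}
The entries of $L_{IJ}$ have at most simple poles, and by \eqref{ev}
\begin{equation}\label{ecl}
\res_sL_{IJ}(a,b)=\sum_{K}\Big(\sum_{i\in I\cap K}a_i\Big)
\Big(\sum_{j\in J\cap K}b_j\Big),
\end{equation}
where $K$ runs over the clusters at $s$. A cluster with $N-1$ elements
contains $I$ or $J$, so it contributes nothing. Define
\[
\rho_s=\max_{I\cap J=\emptyset}\operatorname{rank}(\res_sL_{IJ}),\qquad
\sigma_s=\sum_{|K|\le N-2}w(|K|),\qquad w(\mu)=\frac{\mu(N-\mu)}{N-1}.
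\]
Roughly speaking, $\rho_s$ counts the clusters and $\sigma_s$ adds their
sizes.

Let $\Sigma$ be a closed discrete set that contains the zeros and poles of the
finitely many nonzero meromorphic functions used in this section. After a
translation we can assume $0\notin\Sigma$. Outside $\Sigma$ there are no
clusters. We will compare the counting functions
\[
\cN_\rho(r)=\sum_{s\in\Sigma}\rho_s\log^+\frac r{|s|},\qquad
\cN_\sigma(r)=\sum_{s\in\Sigma}\sigma_s\log^+\frac r{|s|}.
\]

The following lemma is the divisibility step.

\begin{lemma}\label{ldiv}
Let $M$ be a matrix of rank $k$ whose entries are meromorphic at $s$, with at
most simple poles, and let $M_0$ be a $k\times k$ submatrix. Let $\rho$,
$\rho'$ and $\rho''$ be the ranks of the residues at $s$ of $M$, of the $k$
rows of $M$ that meet $M_0$, and of the $k$ columns of $M$ that meet $M_0$.
Then
\[
\ord_s\det M_0\ge\rho-\rho'-\rho''.
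\]
\end{lemma}

\begin{proof}
By the Smith normal form, $M=ADB$, where $A$ has $k$ columns, $B$ has $k$
rows, both are holomorphic and of rank $k$ at $s$, and $D$ is diagonal. The
first $\rho$ diagonal entries of $D$ equal $1/(z-s)$ and the others are
holomorphic. Then $M_0=A_0DB_0$, for square submatrices $A_0$ and $B_0$. Since
$B(s)$ has rank $k$, the number $\rho'$ is the rank of the first $\rho$
columns of $A_0(s)$. Hence $A_0(s)$ has corank at least $\rho-\rho'$, and so
$\ord_s\det A_0\ge\rho-\rho'$. In the same way
$\ord_s\det B_0\ge\rho-\rho''$. Finally, $\ord_s\det D\ge-\rho$.
\end{proof}

\begin{proposition}\label{pB}
With $\varepsilon=(k+1)/N$, we have
\[
(1-4\varepsilon)\,\cN_\rho(r)\le2\varepsilon\,\cN_\sigma(r)+S(r).
\]
\end{proposition}

\begin{proof}
Choose, uniformly at random, two disjoint sets $I_0,J_0$ with $k+1$ elements
each, and denote the expectation by $\mathbb E$. By Lemma~\ref{lrank},
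$\det L_{I_0J_0}\not\equiv0$. Jensen's formula and \eqref{eld} give
\[
\sum_{s\in\Sigma}\ord_s(\det L_{I_0J_0})\log^+\frac r{|s|}\le S(r).
\]
Therefore it suffices to prove that, for every $s$,
\begin{equation}\label{eE}
\mathbb E\,\ord_s\det L_{I_0J_0}\ge
(1-4\varepsilon)\rho_s-2\varepsilon\sigma_s .
\end{equation}
If $\rho_s=0$ the matrices have no pole at $s$ and this is clear. Otherwise
there are disjoint sets $I_1,J_1$, each with $\rho_s+1\le2\rho_s$ elements,
such that $\res_sL_{I_1J_1}$ has rank $\rho_s$. The sets
\[
I=I_0\cup(I_1\setminus J_0),\qquad J=J_0\cup(J_1\setminus I_0)
\]
are disjoint. Take $i_0\in I_0$ and $j_0\in J_0$, and apply Lemma~\ref{ldiv}
to $M=L_{IJ}$ and $M_0=L_{I_0J_0}$.

Deleting one index lowers the rank of a residue by at most one. So
$\rho\ge\rho_s-|I_1\cap J_0|-|J_1\cap I_0|$, and
$\mathbb E\rho\ge(1-4\varepsilon)\rho_s$.

Say that $K$ \emph{splits} $I_0$ if $I_0$ meets both $K$ and its complement.
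By \eqref{ecl}, $\rho'$ is at most the number of clusters with $|K|\le N-2$
that split $I_0$. Place the elements of $I_0$ at random in $k+1$ cyclically
ordered positions. If $K$ splits $I_0$, then some element in $K$ is followed
by one outside $K$. Hence, if $|K|=\mu$, the probability that $K$ splits $I_0$
is at most
\[
(k+1)\frac{\mu(N-\mu)}{N(N-1)}=\varepsilon\,w(\mu).
\]
Thus $\mathbb E\rho'\le\varepsilon\sigma_s$, and likewise
$\mathbb E\rho''\le\varepsilon\sigma_s$. This proves \eqref{eE}.
\end{proof}

We turn to the opposite inequality. Put $\Pi=\prod_{i=1}^N(y-y_i)$, and let
$E$ be the space of complex polynomials in $y$ of degree at most $g-1$. For
$z\notin\Sigma$ and $p,q\in E$ define
\[
\langle p,q\rangle=\int_\C\frac{p\,\overline q}{|\Pi|}\,dA(y),\qquad
\theta(p,q)=-\sum_{Q=0}\res\frac{P\,p\,q}{Q\,\Pi}\,dy,
\]
where $dA$ is Lebesgue measure. Let $n=g-k$. The polynomials
$p_\alpha=y^{\alpha-1}Q$, $1\le\alpha\le n$, span a subspace $E_0\subset E$
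contained in the kernel of $\theta$. Set
\[
G(z)=\big(\langle p_\alpha,p_\beta\rangle\big)_{1\le\alpha,\beta\le n},\qquad
\delta(z)=\det\big(\theta(y^\alpha,y^\beta)\big)_{0\le\alpha,\beta<k}.
\]
By the proof of Lemma~\ref{lrank}, $\delta$ is a nonzero element of $\M$.

\begin{lemma}\label{lsub}
The function $\log\det G$ is subharmonic in $\C\setminus\Sigma$.
\end{lemma}

\begin{proof}
A direct computation gives
\[
\frac{\partial}{\partial z}\frac{p_\alpha}{\sqrt\Pi}
+\frac{\partial}{\partial y}\frac{y^{\alpha-1}P}{\sqrt\Pi}
=\frac{\tilde p_\alpha}{\sqrt\Pi},\qquad
\tilde p_\alpha=\frac{\partial p_\alpha}{\partial z}
+\frac{\partial (y^{\alpha-1}P)}{\partial y}
-\frac{y^{\alpha-1}}2\sum_{i=1}^N\frac{P-y_i'Q}{y-y_i}.
\]
Because the $y_i$ are solutions, $\tilde p_\alpha$ is a polynomial in $y$. Its
degree is at most $g$, and its coefficient of $y^g$ is a multiple of
$g+1-N/2=0$. So $\tilde p_\alpha\in E$. It follows that, on the hyperelliptic
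curve $\eta^2=\Pi(y)$, the periods of the holomorphic form
$\tilde p_\alpha\,dy/\eta$ are the $z$-derivatives of the periods of
$p_\alpha\,dy/\eta$.

By Riemann's bilinear relations, $\langle p,q\rangle$ is a Hermitian form with
constant coefficients in the periods of $p\,dy/\eta$ and $q\,dy/\eta$ over a
locally constant basis of cycles. Therefore
$G_z=(\langle\tilde p_\alpha,p_\beta\rangle)$ and
$G_{z\bar z}=(\langle\tilde p_\alpha,\tilde p_\beta\rangle)$. After a constant
linear change of the $p_\alpha$ we can assume that $G$ is the identity at a
given point. At that point
\[
(\log\det G)_{z\bar z}=\sum_\alpha\langle\tilde p_\alpha,\tilde p_\alpha\rangle
-\sum_{\alpha,\beta}|\langle\tilde p_\alpha,p_\beta\rangle|^2\ge0,
\]
by Bessel's inequality.
\end{proof}

Let $\Delta_I$ be the product of the numbers $|y_i-y_j|$ over the pairs $i<j$
in $I$, and let $\Delta$ be the product over all pairs. Put
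$H=1+\max_\chi|\log|\chi||$, and denote by $\|L_{IJ}\|_k$ the largest modulus
of a $k\times k$ minor of $L_{IJ}$.

\begin{lemma}\label{lgram}
There is a constant $C$, depending only on $N$, such that for every
$z\notin\Sigma$ and every partition of $\{1,\dots,N\}$ into two sets $I,J$
with $g+1$ elements,
\[
|\delta|\,\det G\le C\,H^n\,\frac{\|L_{IJ}\|_k}{\Delta_I\Delta_J}.
\]
\end{lemma}

\begin{proof}
For $p\in E$ write $p/\Pi_I=\sum_Ia_i/(y-y_i)$, so that
$a_i=p(y_i)/\Pi_I'(y_i)$ and $\sum a_i=0$. Here the prime is the derivative in
$y$. Define $\Lambda_I:E\to\C^g$ by $\Lambda_Ip=(a_i)_{i\ne i_0}$, and define
$\Lambda_J$ in the same way. By Vandermonde's formula, in the monomial basis,
\begin{equation}\label{evan}
|\det\Lambda_I|=\frac{\Delta_{I\setminus\{i_0\}}}
{\prod_{i\ne i_0}|\Pi_I'(y_i)|}=\frac1{\Delta_I}.
\end{equation}
Let $|p|_I$ and $|p|_J$ be the Euclidean norms of $\Lambda_Ip$ and
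$\Lambda_Jp$. We claim that
\begin{equation}\label{enorm}
\langle p,p\rangle\le C\,H\,|p|_I\,|p|_J .
\end{equation}
Indeed, $\langle p,p\rangle=\int|p/\Pi_I|\,|p/\Pi_J|\,dA$, so it suffices to
bound by $CH$ the integrals
\[
\int_\C\Big|\frac1{y-y_i}-\frac1{y-y_{i_0}}\Big|\,
\Big|\frac1{y-y_j}-\frac1{y-y_{j_0}}\Big|\,dA(y)
=\int_\C\frac{|\chi-1|\,dA(t)}{|t|\,|t-1|\,|t-\chi|}.
\]
Here $\chi=\chi_{ij}$, and we have used the M\"obius map that sends
$y_i,y_{i_0},y_{j_0},y_j$ to $0,\infty,1,\chi$. The last integral is invariant
under $\chi\mapsto1/\chi$. It is $O(\log(1/|\chi|))$ for $|\chi|\le1/2$. For
$1/2\le|\chi|\le1$ it is $O\big(|\chi-1|(1+\log^+|\chi-1|^{-1})\big)=O(1)$.
This proves \eqref{enorm}.

Choose a basis $q_1,\dots,q_n$ of $E_0$ that is orthogonal for both
$|\cdot|_I$ and $|\cdot|_J$, and has determinant $1$ with respect to
$p_1,\dots,p_n$. Hadamard's inequality and \eqref{enorm} give
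\begin{equation}\label{ehad}
\det G\le(CH)^n\prod_\alpha|q_\alpha|_I\,|q_\alpha|_J .
\end{equation}
For $0\le\alpha<k$, let $u^I_\alpha$ be $y^\alpha$ minus its
$|\cdot|_I$-orthogonal projection on $E_0$. Let $W_I$ be the Euclidean norm of
$\Lambda_Iu^I_0\wedge\dots\wedge\Lambda_Iu^I_{k-1}$. Define $u^J_\alpha$ and
$W_J$ likewise. As $E_0$ lies in the kernel of $\theta$, formula \eqref{eres}
gives $\theta(y^\alpha,y^\beta)=L_{IJ}(\Lambda_Iu^I_\alpha,\Lambda_Ju^J_\beta)$.
By the Cauchy--Binet formula,
\begin{equation}\label{ecb}
|\delta|\le C\,\|L_{IJ}\|_k\,W_IW_J .
\end{equation}
Since $Q$ is monic, the basis of $E$ formed by the $u^I_\alpha$ and the
$q_\alpha$ has determinant $1$ with respect to the monomials. Hence
$W_I\prod_\alpha|q_\alpha|_I=|\det\Lambda_I|$, and the same holds for $J$. To
finish, multiply \eqref{ehad} by \eqref{ecb} and use \eqref{evan}.
\end{proof}

\begin{proposition}\label{pA}
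We have
\[
\cN_\sigma(r)\le\frac{6(N-3)}{N-4}\,\cN_\rho(r)+S(r).
\]
\end{proposition}

\begin{proof}
Let $\gamma=g/(2g+1)$. By Lemma~\ref{lsub}, the function
\[
U=\log\det G+\log|\delta|+\gamma\log\Delta
\]
is subharmonic in $\C\setminus\Sigma$. By Lemma~\ref{lgram}, for every
partition into halves $I,J$,
\begin{equation}\label{eU}
U\le n\log H+\log\|L_{IJ}\|_k+\log\frac{\Delta^\gamma}{\Delta_I\Delta_J}+O(1).
\end{equation}
We use this inequality in two ways.

\medskip

\noindent$\bullet$ [\emph{On large circles}]: The proportion of partitions in
which two given indices lie in the same half is $\gamma$. So the third term on
the right of \eqref{eU} has average zero over all partitions. Hence
\[
U\le n\log H+k\sum_\chi\log^+|\chi'/\chi|+O(1).
\]
The mean of $H$ on $|z|=r$ is $O(T(r))$. By the concavity of the logarithm and
\eqref{eld},
\begin{equation}\label{emean}
\frac1{2\pi}\int_0^{2\pi}U(re^{it})\,dt\le S(r).
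\end{equation}

\medskip

\noindent$\bullet$ [\emph{Near a point $s\in\Sigma$}]: Since clusters are
nested or disjoint, we can order the indices so that each cluster at $s$ is an
interval. Let $I$ and $J$ consist of the indices in odd and in even positions.
Then a cluster with $\mu$ elements is divided into parts of sizes
$\lfloor\mu/2\rfloor$ and $\lceil\mu/2\rceil$.

We compute the order of $\Delta^\gamma/(\Delta_I\Delta_J)$ at $s$ from
\eqref{ev}. The term $v$ cancels because $\gamma\binom N2=2\binom{g+1}2$. A
cluster with $\mu$ elements contributes
\[
\gamma\binom\mu2-\binom{\lfloor\mu/2\rfloor}2-\binom{\lceil\mu/2\rceil}2=
\begin{cases}
w(\mu)/4,&\mu\text{ even},\\
(w(\mu)-1)/4,&\mu\text{ odd}.
\end{cases}
\]
This is zero for $\mu=N-1$. For odd $\mu$ with $3\le\mu\le N-3$ we have
$w(\mu)\ge3(N-3)/(N-1)$. So for $2\le\mu\le N-2$ the contribution is at least
$c\,w(\mu)$, where
\[
c=\frac{N-4}{6(N-3)}.
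\]
Moreover, the order of the pole of a minor of $L_{IJ}$ is at most the rank of
$\res_sL_{IJ}$, hence at most $\rho_s$. Also $H=O(\log(1/|z-s|))$. Thus
\eqref{eU} gives
\[
U(z)-(c\sigma_s-\rho_s)\log|z-s|\le n\log\log\frac1{|z-s|}+O(1).
\]
The left side is subharmonic in a punctured neighborhood of $s$, and the right
side is $o(\log(1/|z-s|))$. Therefore the left side extends subharmonically
across $s$.

\medskip

Consequently $U-\sum_{s\in\Sigma,\,|s|\le r}(c\sigma_s-\rho_s)\log|z-s|$ is
subharmonic near the disc $|z|\le r$. Its mean value inequality at the origin
and \eqref{emean} give $c\,\cN_\sigma(r)-\cN_\rho(r)\le S(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that there are $N=16k+18$ meromorphic solutions, and normalize the
equation by Lemma~\ref{lnorm}. Propositions~\ref{pB} and~\ref{pA} give
\[
\Big(1-\frac{k+1}N\Big(16+\frac{12}{N-4}\Big)\Big)\cN_\rho(r)\le S(r).
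\]
The coefficient is positive, because $N-16(k+1)=2$ and
$12(k+1)<N-4$. Hence $\cN_\rho(r)=S(r)$.

If a cross ratio has a zero or a pole at $s$, then $\rho_s\ge1$. Since
$1-\chi$ is a cross ratio whenever $\chi$ is, Nevanlinna's second main theorem
for the values $0,1,\infty$ gives $T(r,\chi)\le\cN_\rho(r)+S(r)$ for every
nonconstant $\chi$. So $T(r)=S(r)$, which implies that every $\chi$ is a
rational function. Being periodic, every $\chi$ is constant. Then all the
matrices $L_{IJ}$ vanish, and this contradicts Lemma~\ref{lrank} because
$k\ge1$.

For the second assertion, the equation $(z-z^{k+2})f'=f-f^{k+2}$ has the
$2k+3$ solutions $0$, $\zeta$ and $\zeta z$, where $\zeta^{k+1}=1$.
\end{proof}

\section{General algebraic equations}\label{s3}

Here $N$ solutions define a holomorphic curve in a moduli space of pointed
curves. We compare its characteristic function with the counting function of
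the points where the pointed curve degenerates. Their ratio is at least of
order $N$ (Proposition~\ref{plow}) and at most of order $\sqrt N$
(Proposition~\ref{pup}). From now on $g$ denotes the genus of $X$, and
$k\ge1$.

\begin{lemma}\label{lred}
We have $g\le(d-1)(d-2)/2$ and $k\le d^2$. With at most $d(d-1)$ exceptions,
the meromorphic solutions of \eqref{e2} define distinct $\M$-points of
$X\setminus\Gamma$ whose graphs are tangent to $V$.
\end{lemma}

\begin{proof}
The bound for $g$ is the usual one for plane curves. Near a point of a generic
fibre choose the coordinate $t$ so that $y=y_0(z)+t^e$ or $y=t^{-e}$. Then
$R=(p-y_0')/(et^{e-1})$ or $R=-pt^{e+1}/e$, respectively. The functions $y$
and $p$ have degree at most $d$ on $X$. Hence the Riemann--Hurwitz formula
gives $k\le d+(2g-2+2d)\le d^2$.

By B\'ezout's theorem, at most $d(d-1)$ solutions satisfy
$F_p(z,f,f')\equiv0$. Any other solution gives a smooth point $(f,f')$ of the
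curve $F=0$. At this point $y$ is a local coordinate and
$V=\partial_z+p\,\partial_y$ is regular.
\end{proof}

So it suffices to bound, in terms of $g$ and $k$, the number $N$ of such
points $x_1,\dots,x_N$. Put
\[
m=2g+2k+3
\]
and assume $N\ge m$.

We recall the facts about moduli spaces that we need. A general reference is
\cite{ACG}. For $n>2g+2$, smooth $n$-pointed curves $(Y,x_1,\dots,x_n)$ of
genus $g$ have no automorphisms. Their moduli space $M_{g,n}$ is then a smooth
variety with a universal curve, and it is open in the projective variety
$\Mb_{g,n}$. Its tangent space $H^1(Y,T_Y(-\sum x_i))$ is dual to the space
$\mathcal Q$ of holomorphic quadratic differentials on
$Y^\circ=Y\setminus\{x_1,\dots,x_n\}$ with at most simple poles at the $x_i$.
If $\lambda|dt|^2$ is the complete metric of curvature $-1$ on $Y^\circ$, put
\[
\|q\|_1=\int|q|\,dA,\qquad\|q\|_2^2=\int\frac{|q|^2}\lambda\,dA,
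\qquad q\in\mathcal Q.
\]
The dual norms are the Teichm\"uller norm $\|\cdot\|_T$ and the
Weil--Petersson norm $\|\cdot\|_{WP}$. We use the following results on these
norms and on the tautological $\mathbb Q$-line bundles $\kappa=\kappa_1$ and
$\psi_i$ on $\Mb_{g,n}$.

\begin{itemize}
\item[(a)] The bundle $\kappa$ is ample \cite{Co}. If $\pi$ forgets the point
$x_n$, then $\kappa=\pi^*\kappa+\psi_n$, and for $i<n$ the class
$\psi_i-\pi^*\psi_i$ is that of an effective boundary divisor \cite{AC}.
\item[(b)] The restriction of $\psi_i$ to every irreducible subvariety that
meets $M_{g,n}$ is big \cite[Theorem 0.4]{Ke}.
\item[(c)] The bundle $\kappa$ has a continuous Hermitian metric on
$\Mb_{g,n}$ whose curvature on $M_{g,n}$ is the Weil--Petersson form
multiplied by an absolute positive constant \cite{Wo}, \cite[\S4]{Fr}.
\item[(d)] If $\phi$ is a holomorphic map to $M_{g,n}$ from a plane domain
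with complete metric $\lambda_0|dz|^2$ of curvature $-1$, then
$\|\phi'\|_T^2\le\lambda_0$. This follows from Royden's theorem that the
Teichm\"uller and Kobayashi metrics coincide \cite{Ro,Ga}.
\end{itemize}

An $\M$-point of a projective variety $W$ is a holomorphic map $\phi:\C\to W$.
We denote by $T_L(r,\phi)$ its characteristic function with respect to a
$\mathbb Q$-line bundle $L$. Up to $O(1)$ it is additive in $L$ and
functorial. By the first main theorem, if $L$ has a section that does not
vanish identically along $\phi$, then $T_L(r,\phi)+O(1)$ bounds the counting
function of its zeros.

\begin{lemma}\label{lheight}
Let $W$ be a projective variety, $W_0$ a Zariski open subset and $A$ an ample
$\mathbb Q$-line bundle. Suppose that $L$ is big on every irreducible
subvariety that meets $W_0$. Then there is a constant $C$ such that every
holomorphic map $\phi:\C\to W$ whose image meets $W_0$ satisfies
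$T_A(r,\phi)\le C\,T_L(r,\phi)+O(1)$.
\end{lemma}

\begin{proof}
We treat the maps with image in an irreducible subvariety $W'$ that meets
$W_0$, by induction on $\dim W'$. Dimension zero is trivial. By Kodaira's
lemma, for some $C>0$ a multiple of $CL-A$ has a nonzero section on $W'$. The
inequality follows unless $\phi$ lies in one of the finitely many components
of the zero set of this section. To these the induction hypothesis applies.
\end{proof}

The pointed curve $(X,x_1,\dots,x_N)$ defines a holomorphic map
$\phi:\C\to\Mb_{g,N}$. Keeping only the points indexed by a set $I$ with $m$
elements, we get $\phi_I:\C\to\Mb_{g,m}$. Replacing $z$ by $e^z$ does not
change $g$ or $k$, so we can assume that $\phi$ is periodic. Let $B$ be the
discrete set of points $s$ with $\phi(s)\notin M_{g,N}$. We can assume
$0\notin B$, and we put
\[
\cN(r)=\sum_{s\in B}\log^+\frac r{|s|}.
\]
In this section $S(r)$ stands for $O(\log^+T_\kappa(r,\phi)+\log r)$ outside a
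set of finite measure. As $\kappa$ is ample,
$T_\kappa(r,\phi_I)=O(T_\kappa(r,\phi))+O(1)$.

The next lemma plays the role of Lemma~\ref{lrank}. It says that the motion of
$m$ solutions determines the equation. Let $Z$ be the variety of tuples
$(Y,x_1,\dots,x_m,D,\xi)$, where $(Y,x_1,\dots,x_m)\in M_{g,m}$, $D$ is an
effective divisor of degree $k$ on $Y$ that avoids the $x_i$, and $\xi$ is a
generator of $T_Y(D)|_D$. Thus $\xi$ is a principal part of a vector field
with polar divisor exactly $D$. The variety $Z$ is quasi-projective, since it
is open in a vector bundle over the relative symmetric power of the universal
curve. Let $\beta:Z\to TM_{g,m}$ be the morphism that sends $\xi$ to its
coboundary for the exact sequence
\[
0\to T_Y\big(-\textstyle\sum x_i\big)\to T_Y\big(D-\sum x_i\big)\to
T_Y(D)|_D\to0 .
\]
The curve $X$, the points $x_i$ with $i\in I$, the divisor $\Gamma$ and the
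principal part of $V$ define an $\M$-point $\gamma_I$ of $Z$.

\begin{lemma}\label{lks}
The morphism $\beta$ is injective and its values are nonzero vectors. With a
suitable sign convention, $\beta\circ\gamma_I=\phi_I'$. Moreover, for $z$
outside a discrete set, $\phi'(z)$ annihilates every $q\in\mathcal Q$ that
vanishes on the divisor $\Gamma_z$.
\end{lemma}

\begin{proof}
If $(D,\xi)$ and $(D',\xi')$ have the same image, then $\xi-\xi'$ is the
principal part of a global section of $T_Y(D+D'-\sum x_i)$. This bundle has
degree $2-2g+2k-m<0$. So $\xi=\xi'$, and hence $D=D'$. The same argument shows
that the image of $\xi$ is not zero.

Cover a generic fibre by open sets on which there are holomorphic lifts $V_a$
of $\partial_z$ tangent to the marked sections. The Kodaira--Spencer class is
represented by the cocycle $V_a-V_b=(V-V_b)-(V-V_a)$. Since $V$ is also
tangent to the marked sections, $V-V_a$ is a local section of
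$T_{X_z}(\Gamma_z-\sum x_i)$ with the same principal part as $V$. This proves
$\beta\circ\gamma_I=\phi_I'$. With all $N$ points marked, it shows that
$\phi'(z)$ maps to zero in $H^1(X_z,T_{X_z}(\Gamma_z-\sum x_i))$. By Serre
duality, this is the last assertion.
\end{proof}

\begin{proposition}\label{plow}
There is a constant $c>0$, depending only on $g$ and $k$, such that
\[
c\,(N-m+1)\,\cN(r)\le T_\kappa(r,\phi)+S(r).
\]
\end{proposition}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $g$ and $k$. Embed
$\Mb_{g,m}$ in some $\PP^a$ by a multiple of $\kappa$, and embed the
quasi-projective variety $T\PP^a$ in some $\PP^b$. Taking the closure of a
graph, we find a projective compactification $\overline Z$ of $Z$ on which
$\beta$ extends to a morphism to $\PP^b$. We regard $\gamma_I$ as a
holomorphic map $\C\to\overline Z$.

\medskip

\noindent$\bullet$ [\emph{If $\gamma_I(s)\in Z$, then $s\notin B$}]: Pulling
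back the universal curve, we extend the family $X_z$ to a smooth family over a
disc around $s$. The sections $x_i$, $i\in I$, remain disjoint from each other
and from the extended divisor $\Gamma$. The field $V$ is meromorphic on this
family, and all the $N$ sections extend holomorphically.

Suppose that $V$ has a pole of order $e\ge1$ along the fibre $X_s$. Then
$(z-s)^eV$ restricts to a nonzero section of $T_{X_s}(\Gamma_s)$. This section
vanishes at the $m$ points $x_i(s)$, $i\in I$, because $V$ is tangent to the
corresponding sections. This is impossible, since $m>2-2g+k$.

So near each point of $X_s$ we have $V=\partial_z+(u/v)\partial_t$, where $u$
is holomorphic and $v$ is a local equation of $\Gamma$. The principal part of
$V$ on $X_s$ is the generator given by $\gamma_I(s)$, so $u$ and $v$ have no
common zero there. Thus $v\partial_z+u\partial_t$ is a holomorphic vector
field without zeros near that point. The $N$ sections are distinct integral
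curves, so no two of them meet on $X_s$. Hence $\phi(s)\in M_{g,N}$.

\medskip

\noindent$\bullet$ [\emph{Comparison with $m$ solutions}]: Over each standard
affine chart of $\PP^a$, the embedding of $T\PP^a$ is given by fixed
polynomials in the coordinates of the point and of the vector. Hence
Lemma~\ref{lks} and the inequality $T(r,f')\le2T(r,f)+S(r)$, applied to the
affine coordinates of $\phi_I$, give
\[
T_{\mathcal O(1)}(r,\beta\circ\gamma_I)\le C_1T_\kappa(r,\phi_I)+S(r).
\]
Since $\beta$ is injective on $Z$, the bundle $\beta^*\mathcal O(1)$ is big on
every irreducible subvariety of $\overline Z$ that meets $Z$. Fix an ample
bundle $A$ on $\overline Z$ such that $\overline Z\setminus Z$ is the common
zero set of some sections of $A$. One of them does not vanish identically
along $\gamma_I$. By the previous step, the first main theorem and
Lemma~\ref{lheight},
\begin{equation}\label{em}
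\cN(r)\le T_A(r,\gamma_I)+O(1)\le C_2T_\kappa(r,\phi_I)+S(r).
\end{equation}

\medskip

\noindent$\bullet$ [\emph{Adding the solutions one at a time}]: For
$m\le j\le N$ let $I_j=\{1,\dots,m-1,j\}$. Repeated use of (a) shows that
$\kappa$ on $\Mb_{g,N}$ is the sum of the pull-back of $\kappa$ from
$\Mb_{g,m-1}$, of the pull-backs of $\psi_m$ under the maps to $\Mb_{g,m}$
given by the sets $I_j$, and of an effective boundary divisor. Therefore
\[
T_\kappa(r,\phi)\ge\sum_{j=m}^NT_{\psi_m}(r,\phi_{I_j})-O(1).
\]
By (b) and Lemma~\ref{lheight},
$T_\kappa(r,\phi_{I_j})\le C_3T_{\psi_m}(r,\phi_{I_j})+O(1)$. Together with
\eqref{em}, this gives the result with $c=1/(C_2C_3)$.
\end{proof}

For the upper bound we need to know that a deformation supported at $k$ points
has small Weil--Petersson norm. The proof uses the change of weight of
Berndtsson and Charpentier \cite{BC}.

\begin{lemma}\label{lwp}
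Let $\nu=2g-2+N$, let $v$ be a tangent vector to $M_{g,N}$ at
$(Y,x_1,\dots,x_N)$, and let $D$ be an effective divisor of degree $k<\nu$ on
$Y^\circ$. If $v$ annihilates every $q\in\mathcal Q$ that vanishes on $D$,
then
\[
\|v\|_{WP}^2\le45\sqrt{k\nu}\;\|v\|_T^2 .
\]
\end{lemma}

\begin{proof}
Let $q\in\mathcal Q$ represent $v$ for the inner product of $\|\cdot\|_2$.
Then $q$ is orthogonal to the differentials that vanish on $D$, and
$\|v\|_{WP}^2=\|q\|_2^2=v(q)\le\|v\|_T\|q\|_1$. So it suffices to prove
\begin{equation}\label{el1}
\|q\|_1^2\le45\sqrt{k\nu}\,\|q\|_2^2 .
\end{equation}

Since $k<\nu$, the theorem of Picard and Heins \cite{He} provides a conformal
metric $\tilde\lambda|dt|^2$ of curvature $-1$ with cusps at the $x_i$ and
with cone angle $2\pi(1+\mu)$ at each point of multiplicity $\mu$ in $D$. Its
area is $2\pi(\nu-k)$, while that of $\lambda$ is $2\pi\nu$. By the
Ahlfors--Schwarz lemma, $\tilde\lambda\le\lambda$. Put
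\[
\tau=\Big(1-\frac k\nu\Big)\frac{\tilde\lambda}\lambda,\qquad
h=\log\tau-\frac12\log(1-\tau),\qquad\varphi=h+\log\lambda .
\]
Then $0\le\tau\le1-k/\nu$ and
\begin{equation}\label{earea}
\int(1-\tau)\lambda\,dA=2\pi\nu\big(1-(1-k/\nu)^2\big)\le4\pi k .
\end{equation}
The function $h$ is bounded above. It is bounded near the cusps, and it equals
$2\mu\log|t|+O(1)$ near a point $t=0$ of multiplicity $\mu$ in $D$.

Outside $D$ we have
$(\log\tau)_{t\bar t}=(\tilde\lambda-\lambda)/2\ge(\tau-1)\lambda/2$. Hence
\[
h_t=\frac{(2-\tau)\,\tau_t}{2\tau(1-\tau)},\qquad
h_{t\bar t}\ge-\frac{2-\tau}4\,\lambda+\frac{|\tau_t|^2}{2\tau(1-\tau)^2}.
\]
As $(\log\lambda)_{t\bar t}=\lambda/2$, it follows that
\begin{equation}\label{ecurv}
\varphi_{t\bar t}\ge\frac\tau4\,\lambda+\frac{2\tau}{(2-\tau)^2}\,|h_t|^2>0 .
\end{equation}

Regard quadratic differentials on the open Riemann surface
$Y^\circ\setminus D$ as $(1,0)$-forms with values in the canonical bundle,
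endowed with the metric $e^{-\varphi}$. H\"ormander's theorem
\cite[Ch.~VIII, Theorem 6.1]{De} implies that a smooth, square integrable form
$u$ that is orthogonal to all the square integrable holomorphic ones satisfies
\[
\int|u|^2e^{-\varphi}\,dA\le
\int\frac{|u_{\bar t}|^2}{\varphi_{t\bar t}}\,e^{-\varphi}\,dA .
\]
By the behavior of $h$, the square integrable holomorphic forms are the
elements of $\mathcal Q$ that vanish on $D$. So the inequality applies to
$u=qe^h$. Using \eqref{ecurv} and $e^h=\tau/\sqrt{1-\tau}$, we obtain
\[
\int\frac{|q|^2}\lambda\,\frac{2\tau-(2-\tau)^2}{\sqrt{1-\tau}}\,dA\le0 .
\]
Since $2\tau-(2-\tau)^2\ge1-5(1-\tau)$, this gives
\[
\int\frac{|q|^2}{\lambda\sqrt{1-\tau}}\,dA\le
5\int\frac{|q|^2}\lambda\sqrt{1-\tau}\,dA\le5\|q\|_2^2 .
\]
Two applications of the Cauchy--Schwarz inequality and \eqref{earea} now yield
\[
\|q\|_1^2\le5\|q\|_2^2\int\sqrt{1-\tau}\,\lambda\,dA
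\le5\sqrt{4\pi k\cdot2\pi\nu}\,\|q\|_2^2,
\]
which implies \eqref{el1}.
\end{proof}

\begin{proposition}\label{pup}
There is an absolute constant $C$ such that
\[
T_\kappa(r,\phi)\le C\sqrt{k(2g-2+N)}\;\cN(r)+S(r).
\]
\end{proposition}

\begin{proof}
Add two nonzero points to $B$, which changes $\cN(r)$ by $O(\log r)$. Let
$\lambda_0|dz|^2$ be the complete metric of curvature $-1$ on $\C\setminus B$,
and put
\[
\mathcal A(r)=\frac1{2\pi}\int_0^r\frac{dt}t\int_{|z|<t}\lambda_0\,dA .
\]
We compute $T_\kappa(r,\phi)$ with the metric given in (c). Along $\phi$ its
local potentials are continuous, and they are subharmonic outside $B$. So they
are subharmonic everywhere and put no mass on $B$. By Lemmas~\ref{lks}
and~\ref{lwp} and by (d), we have
$\|\phi'\|_{WP}^2\le45\sqrt{k\nu}\,\lambda_0$ outside a discrete set, where
$\nu=2g-2+N$. Hence $T_\kappa(r,\phi)\le C\sqrt{k\nu}\,\mathcal A(r)+O(1)$,
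with $C$ absolute.

The estimate of $\mathcal A(r)$ is standard. In the sense of distributions,
the Laplacian of $\frac12\log\lambda_0$ is $\lambda_0$ minus a mass $2\pi$ at
each point of $B$. Jensen's formula and the concavity of the logarithm give
\[
\mathcal A(r)-\cN(r)=\frac1{4\pi}\int_0^{2\pi}\log\lambda_0(re^{it})\,dt+O(1)
\le\frac12\log\frac{(r\mathcal A'(r))'}r+O(1).
\]
By Borel's lemma, the right side is at most $O(\log^+\mathcal A(r)+\log r)$
outside a set of finite measure. Thus $\mathcal A(r)\le2\cN(r)+S(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $c$ and $C$ be the constants of Propositions~\ref{plow} and~\ref{pup}.
Suppose that $N$ is so large that $c(N-m+1)>C\sqrt{k(2g-2+N)}$. The two
propositions give $\cN(r)=S(r)$, and then $T_\kappa(r,\phi)=S(r)$. Since
$\kappa$ is ample, $\phi$ is given by rational functions. Being periodic, it
is constant. But $\phi_I'\ne0$ by Lemma~\ref{lks}, a contradiction. So $N$ is
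bounded in terms of $g$ and $k$, and Lemma~\ref{lred} turns this into a bound
in terms of $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Let $N_0$ be the bound given by Theorem~\ref{t1} or Theorem~\ref{t2}, and let
$f$ be a meromorphic solution. The $N_0+1$ functions $f(z+j\omega)$,
$0\le j\le N_0$, are solutions, so two of them coincide. For elliptic
coefficients, apply this to two independent periods.
\end{proof}

\end{document}
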